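\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\cub}{\mathrm{cub}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\CAT}{\mathrm{CAT}(0)}
\newcommand{\W}{\mathcal W}

\title[Automorphism groups of free products on cube complexes]{Superrigidity and the exact fixed-point dimension for automorphism groups of free products acting on $\CAT$ cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
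Let $G$ be a free product of finite groups, and let $\ell$ be the least multiplicity of an isomorphism type among its factors. We prove that, for $\ell\geq 60$, the least dimension of a $\CAT$ cube complex on which $\Aut(G)$ acts without a global fixed point is exactly $\binom{\ell}{2}$. Earlier lower bounds were linear in $\ell$. This is the first case of a superrigidity theorem, valid for a larger class of factors and up to a dimension exponential in $\ell$: below dimension $\binom{\ell}{k+1}$, every cubical action is governed by the quotients of $G$ that retain $k$ factors.
\end{abstract}

\maketitle

\section{Introduction}

Serre's property FA \cite{Serre} forbids fixed-point-free actions on trees, and Farb \cite{Farb} introduced its analogues for $\CAT$ complexes of higher dimension. The underlying quantitative problem, as formulated by Bridson \cite{Bridson}, is to find the least dimension of a complete $\CAT$ space on which a given group acts without a global fixed point. We solve the cubical form of this problem for automorphism groups of free products with many isomorphic factors.

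\begin{defn}
For a group $\Gamma$, let $\cub(\Gamma)$ be the least dimension of a $\CAT$ cube complex on which $\Gamma$ acts by cubical automorphisms without a global fixed point. We put $\cub(\Gamma)=\infty$ if there is no such complex of finite dimension.
\end{defn}

For $n\geq5$ the group $\Aut(F_n)$ has property (T) \cite{KKN}, so $\cub(\Aut(F_n))=\infty$ by \cite{NR}. Free products of finite groups behave differently. Their automorphism groups never have property (T) \cite{LV}, although Leder \cite{Leder} and Andrew \cite{Andrew} showed that they have property FA when all multiplicities are at least four. Varghese studied strongly simplicial actions on cube complexes \cite{Var1}, and obtained a linear lower bound on the dimension for free products of groups of order two \cite{Var2}. Using Bridson's Helly-type method, Chen, Zhang and Zhao extended that bound as follows.

\begin{thm}\cite[Corollary 1.5]{CZZ}\label{CZZ}
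Let $G$ be a free product of finite groups in which each isomorphism type occurs at least $\ell$ times. Then $\Aut(G)$ fixes a point in every isometric action on a complete $\CAT$ space of dimension less than $\lfloor \ell/2\rfloor$.
\end{thm}

Throughout the paper,
\begin{equation}\label{decomposition}
G=\mathop{\ast}_{i\in I}G_i
\end{equation}
is a finite free product of nontrivial, finitely generated, freely indecomposable groups, none of which is $\Z$. The isomorphism types $A_1,\dots,A_m$ of the factors divide $I$ into \emph{classes} of sizes $\ell_1,\dots,\ell_m$, and $\ell=\min_c\ell_c$. For cube complexes, the true threshold turns out to be quadratic.

\begin{thm}\label{finite}
If the factors in Eq.~(\ref{decomposition}) are finite and $\ell\geq60$, then
$$\cub(\Aut(G))=\binom{\ell}{2}.$$
\end{thm}

Some lower bound on $\ell$ is needed, since $\Aut(G)$ fails to have property FA when $\ell=3$ \cite{Andrew}. We have not tried to optimize the number $60$.

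Theorem \ref{finite} comes from a description of all cubical actions in a much larger range of dimensions. Let $P$ be the finite-index subgroup of $\Aut(G)$ that preserves the conjugacy class of every factor. For $J\subset I$, killing the factors outside $J$ gives a \emph{forgetful homomorphism}
$$p_J:P\longrightarrow \Aut\Big(\mathop{\ast}_{j\in J}G_j\Big).$$

Call a finitely generated group $A$ \emph{admissible} if $\Aut(A)$ is finitely generated with finite abelianization, and $H_1(A;\R)$ carries no nonzero $\Aut(A)$-invariant seminorm. Finite groups, the groups $\Z^r$ with $r\geq2$, and closed orientable surface groups are admissible (see Section \ref{sect applications}). Call an action on a cube complex \emph{essential} if every half-space is mapped properly into itself by some group element; compare \cite[Proposition 3.2]{CS}.

\begin{thm}\label{main}
Suppose that the factors in Eq.~(\ref{decomposition}) are admissible, $k\geq1$ and $\ell\geq10k+50$. Let $\Aut(G)$ act on a $\CAT$ cube complex $X$ with
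$$\dim X<\binom{\ell}{k+1}.$$
\begin{enumerate}
\item The normal subgroup $N^{(k)}=\bigcap_{|J|=k}\ker p_J$ has a fixed point in $X$.
\item If the action is essential, then $X$ is a product $\prod_{1\leq|J|\leq k}X_J$ of $\CAT$ cube complexes, some of which may be points. The group $\Aut(G)$ permutes the $X_J$ as it permutes the subsets $J$, and $\ker p_J$ has a fixed point in $X_J$.
\end{enumerate}
\end{thm}

Thus, in (2), $P$ acts through $p_J$ on a nonempty invariant convex subset of $X_J$. Since $k$ may be as large as $\lfloor\ell/10\rfloor-5$, the theorem covers dimensions exponential in $\ell$. The case $k=1$ leads to an exact formula.

\begin{thm}\label{formula}
If the factors in Eq.~(\ref{decomposition}) are admissible and $\ell\geq60$, then
$$\cub(\Aut(G))=\min\Big\{\binom{\ell}{2},\ \ell_1\,\cub(\Aut(A_1)),\ \dots,\ \ell_m\,\cub(\Aut(A_m))\Big\}.$$
\end{thm}

We also obtain a sharp strengthening of property FA.

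\begin{cor}\label{FA}
If the factors are finite and $\ell\geq60$, then every subgroup of $\Aut(G)$ of index less than $\binom{\ell}{2}$ has property {\rm FA}, and some subgroup of index $\binom{\ell}{2}$ does not.
\end{cor}

Our proofs depend on half-spaces, and we do not settle the problem for arbitrary complete $\CAT$ spaces. For those, Theorem \ref{finite} supplies only the upper bound $\binom\ell2$.

We do not use Helly's theorem. Instead we attach to a half-space its \emph{support} under the permutations of isomorphic factors, in the spirit of the small index property and of representation stability \cite{CEF}. The dimension bound implies that a generator can carry a half-space across a base vertex only when the support is small. The main step shows that, if supports can grow within an orbit of half-spaces, then all half-spaces of large support in that orbit lie on the same side of the base vertex. In Sageev's language \cite{Sageev}, such an orbit gives a trivial almost invariant set. The remaining orbits depend on few factors. Our upper bounds use the standard quotients with two factors, as in \cite{LV}.

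Section \ref{sect prelim} collects background. Section \ref{sect supports} introduces supports, and Section \ref{sect mobile} carries out the main step. Theorem \ref{main} is proved in Section \ref{sect proof}, and the other results in Section \ref{sect applications}.

\section{Preliminaries}\label{sect prelim}

\subsection{Automorphisms of free products}
For $J\subset I$, write $G_J=\ast_{j\in J}G_j$. For $S\subset I$ and $w\in G_{I\setminus S}$, let $c_S(w)$ be the automorphism that sends $g\in G_S$ to $w^{-1}gw$ and fixes $G_{I\setminus S}$ pointwise. We abbreviate $c_{\{i\}}$ to $c_i$.

Identify each factor with the corresponding $A_c$, and write $a_j\in G_j$ for the copy of $a\in A_c$. These identifications realize the product $\Perm$ of the symmetric groups of the classes as a subgroup of $\Aut(G)$. By the theorem of Fouxe-Rabinovitch (see \cite{Gilbert}),
$$\Aut(G)=P\rtimes\Perm,$$
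and $P$ is generated by the groups $\Aut(G_i)$ and $c_i(G_j)$, $i\neq j$.

Assume from now on that each $\Aut(A_c)$ is finitely generated. Fix finite symmetric generating sets of each $A_c$ and each $\Aut(A_c)$. The \emph{elementary automorphisms} are:
\begin{itemize}
\item the $c_i(a_j)$ with $a$ a chosen generator; these have \emph{target} $i$ and \emph{source} $j$;
\item the chosen generators of $\Aut(G_i)$; these have target $i$ and no source.
\end{itemize}
They form a finite symmetric generating set $E$ of $P$, invariant under conjugation by $\Perm$. An element $e\in E$ \emph{involves} its target and its source, and $\ind(e)$ is the set of these indices.

Let $P_J$ be generated by the $e\in E$ with $\ind(e)\subset J$. We regard $p_J$ as the retraction $P\to P_J$ that kills all other elementary automorphisms. The following relations are checked by evaluating on the factors.

\begin{lem}\label{relations}
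Let $S\subset I$ and $w\in G_{I\setminus S}$.
\begin{enumerate}
\item The map $w\mapsto c_S(w)$ is a homomorphism, and $c_S(w)$ is the product of the commuting elements $c_i(w)$, $i\in S$.
\item If $\phi\in P_J$ and $J\cap S=\emptyset$, then $\phi\, c_S(w)\phi^{-1}=c_S(\phi(w))$. Elementary automorphisms with different targets commute, unless the target of one is the source of the other.
\item $c_S(w)$ commutes with $P_S$.
\item A permutation fixing $J$ pointwise commutes with $P_J$.
\end{enumerate}
\end{lem}

Put $N_j=\ker p_{I\setminus\{j\}}$. Then $\ker p_J$ is the product of the normal subgroups $N_j$ with $j\notin J$.

\begin{lem}\label{kernel}
$N_j$ is generated by the elementary automorphisms involving $j$.
\end{lem}
\begin{proof}
Let $M$ be the subgroup they generate. It suffices to show that each $e\in E$ not involving $j$ normalizes $M$. Such an $e$ commutes with $\Aut(G_j)$ and normalizes $c_j(G_{I\setminus\{j\}})\leq M$. Now consider $c_i(b)$ with $b\in G_j$. It commutes with $e$ except in two cases. If $e=c_i(a)$, then
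$$e\,c_i(b)e^{-1}=c_i(aba^{-1})=c_j(a)^{-1}c_i(b)c_j(a)\in M.$$
If $e=c_l(a)$ with $a\in G_i$, write $c_i(b)=c_{\{i,l\}}(b)\,c_l(b)^{-1}$. The first factor lies in $M$ and commutes with $e$, and the preceding case applies to the second.
\end{proof}

\subsection{$\CAT$ cube complexes}
Our references are \cite{Sageev} and \cite[Section 2]{CS}. Let $X$ be a $\CAT$ cube complex of finite dimension $d$. A hyperplane divides the vertices into two \emph{half-spaces}. The number of hyperplanes separating two vertices is finite and equals their combinatorial distance. Two hyperplanes \emph{cross} if all four intersections of their half-spaces are nonempty, and $d$ is the largest size of a family of pairwise crossing hyperplanes. A group with a bounded orbit has a fixed point \cite[Corollary II.2.8]{BH}.

A family $\W$ of hyperplanes determines a \emph{restriction quotient} $X(\W)$. This is a $\CAT$ cube complex with hyperplane set $\W$ and the same crossing relation, on which every group preserving $\W$ acts. If the hyperplanes of $X$ are partitioned into families such that members of different families always cross, then $X$ is the product of the restriction quotients \cite[Lemma 2.5]{CS}.

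Fix a vertex $x$. If $O$ is a set of half-spaces invariant under a group $H$ acting on $X$, let $L_O(h)$ be the number of members of $O$ containing exactly one of $x$ and $hx$. The function $L_O$ is symmetric and subadditive, and $L_O(h)$ depends only on the permutation of $O$ induced by $h$. The next lemma is standard.

\begin{lem}\label{cubes}
\begin{enumerate}
\item Suppose that a finite group fixes vertices $y$ and $z$. Then the orbit of a half-space containing $y$ but not $z$ has at most $d$ elements.
\item If $H$ is finitely generated and $L_O$ is unbounded on $H$, then $h\omega\subsetneq\omega$ for some $h\in H$ and $\omega\in O$.
\item Suppose $h\omega\subsetneq\omega$ with $h\in H$ and $\omega\in O$. For each vertex $z$ and all large $r$, we have $h^rz\in\omega$ and $h^{-r}z\notin\omega$. Moreover $L_O(h^r)\geq r$ for all $r\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Two distinct half-spaces containing $y$ but not $z$ are either nested or bounded by crossing hyperplanes. An element of finite order cannot map a half-space properly into itself, so (1) follows.

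In (2), the half-spaces separating points of $Hx$ fall into finitely many $H$-orbits. If $L_O(h)$ is large, then $d+1$ members of $O$ lie in one $H$-orbit and separate $x$ from $hx$ with the same orientation. Two of them are nested.

In (3), only finitely many members of the chain $(h^r\omega)_{r\in\Z}$ separate two given vertices. Hence for each $z$ there is $r_0$ such that $z\in h^r\omega$ exactly when $r\leq r_0$. Both assertions follow.
\end{proof}

\subsection{Subgroups of small index}
We use the following consequence of \cite[Theorem 5.2A]{DM}.

\begin{thm}\label{small index}
Let $r\geq1$ and let $Y$ be a finite set with $|Y|\geq\max\{10,3r+2\}$. A subgroup of $\Alt(Y)$ of index less than $\binom{|Y|}{r}$ contains $\Alt(Y\setminus\Delta)$ for some $\Delta\subset Y$ with $|\Delta|<r$.
\end{thm}

\section{Supports and a key lemma}\label{sect supports}

In Sections \ref{sect supports}--\ref{sect proof} we assume the hypotheses of Theorem \ref{main} and write $d=\dim X$. After passing to the cubical subdivision, which has the same dimension, we may choose a vertex $x$ fixed by the finite group $\Perm$. For a half-space $\omega$, put
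$$\chi(\omega)=\begin{cases}1&x\in\omega,\\0&x\notin\omega.\end{cases}$$
This function is $\Perm$-invariant.

In this section and the next we fix one class $C\subset I$, and put $n=|C|$ and $q=k+3$. Then
\begin{equation}\label{room}
4q+12<5q+9=5k+24<n/2.
\end{equation}
These inequalities leave room for all the choices of indices and of even permutations made below.

\begin{defn}
A subset $K\subset C$ \emph{supports} a half-space $\omega$ if $\Alt(C\setminus K)$ fixes $\omega$.
\end{defn}

If $Y$ and $Y'$ intersect and each has at least three elements, then $\Alt(Y)$ and $\Alt(Y')$ generate $\Alt(Y\cup Y')$. So the sets of size less than $n/2$ that support $\omega$ are closed under intersection. If such a set exists, we denote the smallest by $\supp(\omega)$ and its cardinality by $|\omega|$. Otherwise we put $|\omega|=\infty$. We call $\omega$ \emph{deep} if $|\omega|>q$.

\begin{lem}\label{locality}
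Suppose that $K$ supports $\omega$ and $g\in P_J$. Then $K\cup(J\cap C)$ supports $g\omega$. If this set has fewer than $n/2$ elements, then $\supp(g\omega)\setminus J=\supp(\omega)\setminus J$.
\end{lem}
\begin{proof}
The first assertion follows from Lemma \ref{relations}(4). For the second, apply the first to $g$ and to $g^{-1}$, using the minimal supports.
\end{proof}

A \emph{path} is a sequence of half-spaces in which each term is obtained from the preceding one by applying an element of $E$.

\begin{lem}[Key lemma]\label{key}
If $\omega$ is deep and $e\in E$, then $\chi(e\omega)=\chi(\omega)$. In particular, $\chi$ is constant along every path of deep half-spaces.
\end{lem}
\begin{proof}
Suppose $\chi(e\omega)\neq\chi(\omega)$. Then $\omega$ contains exactly one of $x$ and $e^{-1}x$. Both vertices are fixed by $\Alt(Y)$, where $Y=C\setminus\ind(e)$. By Lemma \ref{cubes}(1), the stabilizer of $\omega$ in $\Alt(Y)$ has index at most $d$. Since $\ell\geq10k+50$,
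$$\binom{\ell-2}{k+2}\Big/\binom{\ell}{k+1}=\frac{(\ell-k-1)(\ell-k-2)(\ell-k-3)}{(k+2)\ell(\ell-1)}\geq\frac{\ell-k-3}{4(k+2)}\geq1.$$
So the index is less than $\binom{|Y|}{k+2}$. Theorem \ref{small index} now gives $|\omega|\leq(k+1)+2=q$.
\end{proof}

\begin{defn}
Call $\omega$ \emph{small} if $|\omega|\leq4q+8$. A small half-space $\omega$ is
\begin{itemize}
\item \emph{mobile} if $\supp(e\omega)\not\subset\supp(\omega)$ for some $e\in E$;
\item \emph{quiet} if $\supp(e\omega)\subset\supp(\omega)$ for all $e\in E$ with target in $C\setminus\supp(\omega)$.
\end{itemize}
\end{defn}

A quiet half-space may still be mobile, because an index can enter its support as a source.

\begin{lem}\label{quiet}
Let $\omega$ be small and quiet, and put $K=\supp(\omega)$.
\begin{enumerate}
\item If $g$ is a product of elementary automorphisms with targets in $C\setminus K$, then $K$ supports $g\omega$.
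\item If $s\in E$ and $s\omega$ is small, then $s\omega$ is quiet.
\item Along a path of small half-spaces starting at $\omega$, an index can enter or leave the support only at a step where it is the source.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $E_K$ consist of the elements of $E$ with target in $C\setminus K$. Let $\Omega$ be the set of half-spaces $\eta$ such that $K$ supports $\eta$ and every $e\eta$ with $e\in E_K$. Then $\omega\in\Omega$, and it suffices to show that $E_K$ preserves $\Omega$.

Take $\eta\in\Omega$ and $e,e'\in E_K$. Every conjugate $e''$ of $e$ by $\Alt(C\setminus K)$ satisfies $e''\eta=e\eta$. Choose $e''$ so that $D=\ind(e'')\cap(C\setminus K)$ misses $\ind(e')$. Then $e''$ commutes with $e'$, so $e'e\eta=e''e'\eta$ is supported by $K\cup D$. Two disjoint choices of $D$ show that it is supported by $K$. Thus $e\eta\in\Omega$.

(2) Put $K'=\supp(s\omega)$ and $K_0=K\cup(\ind(s)\cap C)$, so that $K'\subset K_0$. Let $e\in E$ have target $j\in C\setminus K'$, and put $D=\ind(e)\cap(C\setminus K')$. We must show that $\supp(es\omega)$ misses $D$. Conjugating $e$ by $\Alt(C\setminus K')$, we may assume $D\cap K_0=\emptyset$. By Lemma \ref{relations}, $s^{-1}es$ is then a product of elementary automorphisms with target $j$. By (1), $K$ supports $s^{-1}es\omega$. Hence $K_0$ supports $es\omega$, as required.

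(3) All terms of the path are quiet by (2). At a step $\eta\mapsto e\eta$, Lemma \ref{locality} leaves only the indices of $e$ to consider. The target cannot enter the support because $\eta$ is quiet. It cannot leave because $e\eta$ is quiet and $e^{-1}$ has the same target.
\end{proof}

\section{Mobile half-spaces}\label{sect mobile}

We shall push a mobile half-space into the deep region and record the value of $\chi$ there. The point is that this value does not depend on how we push.

\begin{prop}\label{value}
There is a function $v$, from the mobile half-spaces $\omega$ with $|\omega|\leq q+3$ to $\{0,1\}$, with the following properties.
\begin{enumerate}
\item $v(\omega)=\chi(t\omega)$ for some product $t$ of at most $2q+2$ elements of $E$.
\item If $|\omega|\geq q+2$, then $v(\omega)=\chi(\omega)$.
\item If $s\in E$ and $|s\omega|\leq q+3$, then $s\omega$ is mobile and $v(s\omega)=v(\omega)$.
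\end{enumerate}
\end{prop}

\begin{proof}
Write $K=\supp(\omega)$. When an element $s$ is given, write $K_0=K\cup(\ind(s)\cap C)$, with $\ind(1)=\emptyset$. Then $|K_0|\leq q+5$. By Lemma \ref{quiet}(2), the half-spaces $\omega$ and $s\omega$ in (3) are either both quiet or both not quiet. We may therefore treat these cases separately.

\medskip
\textbf{Case 1: $\omega$ is not quiet.}
Choose $e\in E$ with target in $C\setminus K$ and $\supp(e\omega)\not\subset K$. Take conjugates $e_1,\dots,e_{q+1}$ of $e$ by $\Alt(C\setminus K)$ for which the sets $D_r=\ind(e_r)\cap(C\setminus K)$ are pairwise disjoint. We call $t=e_1\cdots e_{q+1}$ an \emph{anchor} for $\omega$, with index set $B=\bigcup_rD_r$. Note that $|B|\leq2q+2$.

The $e_r$ commute, and $\supp(e_r\omega)$ meets $D_r$. Applying $e_r$ first and using Lemma \ref{locality}, we see that $\supp(t\omega)$ meets every $D_r$. So it contains more than $q$ indices of $B$. Conjugating $t$ by $\Alt(C\setminus K)$ gives another anchor and does not change $\chi(t\omega)$.

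Let $s\in E\cup\{1\}$ satisfy $|s\omega|\leq q+3$. Let $t$ and $t'$ be anchors for $\omega$ and $s\omega$, with index sets $B$ and $B'$. We claim that
\begin{equation}\label{first case}
\chi(t\omega)=\chi(t's\omega).
\end{equation}
We may assume that $B$, $B'$ and $K_0$ are pairwise disjoint. Then $t''=sts^{-1}$ is a product of elementary automorphisms that have targets in $B$ and involve no index of $B'$. The factors of $t'$ have targets in $B'$ and involve no index of $B$. Hence $t'$ and $t''$ commute, and
$$(t's)(t\omega)=t''(t's\omega).$$
The left side gives a path from $t\omega$ that involves no index of $B$. The right side gives a path from $t's\omega$, with the same endpoint, that involves no index of $B'$. All their terms are supported by $K_0\cup B\cup B'$, which has at most $5q+9$ elements. By Lemma \ref{locality} both paths are deep, so Lemma \ref{key} gives Eq.~(\ref{first case}).

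Taking $s=1$ shows that $v(\omega)=\chi(t\omega)$ is well defined. Property (1) is clear, and (3) is Eq.~(\ref{first case}). The path from $\omega$ to $t\omega$ involves at most one index of $K$, namely the source of $e$. It is therefore deep when $|\omega|\geq q+2$, which proves (2).

\medskip
\textbf{Case 2: $\omega$ is quiet.}
In each construction below, the indices of $C$ that are used lie in a set containing $K$ with at most $(q+5)+3(q+1)=4q+8$ elements. All half-spaces that occur are therefore small, and Lemma \ref{quiet}(3) applies.

\smallskip
\emph{Step 1: an exchange identity.}
Let $B,Z\subset C\setminus K$ be disjoint sets of the same size. Let $S\subset I\setminus(B\cup Z)$, $u\in G_{I\setminus(S\cup B\cup Z)}$ and $g\in P_{S\cup B}$. We claim that
\begin{equation}\label{exchange}
g\,c_S(u)\,\omega=c_{S\cup B}(u)\,c_Z(u)^{-1}\,g\,\omega.
\end{equation}
By Lemma \ref{quiet}(1), $K$ supports $c_B(u)\omega$. Choose an element of $\Alt(C\setminus K)$ that maps $B$ to $Z$ and fixes the indices occurring in $u$. Applying it gives $c_B(u)\omega=c_Z(u)\omega$. Hence
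$$c_S(u)\omega=c_{S\cup B}(u)c_Z(u)^{-1}\omega.$$
By Lemma \ref{relations}, $g$ commutes with both $c_{S\cup B}(u)$ and $c_Z(u)$. This proves Eq.~(\ref{exchange}).

The identity gives a path from $g\omega$ to $g\,c_S(u)\omega$ in which no index of $B$ is a source. Along this path, the intersection of the support with $B$ is constant. We call it an \emph{exchange path}.

\smallskip
\emph{Step 2: active pairs.}
Let $S\subset I$ have one or two elements, and let $a$ be a chosen generator of the isomorphism type of $C$. Call $(S,a)$ \emph{active at $\omega$} if
$$j\in\supp\big(c_S(a_j)\omega\big)\qquad\text{for }j\in C\setminus(K\cup S).$$
By symmetry, this condition does not depend on $j$. A quiet half-space is mobile exactly when it has an active pair with $|S|=1$.

For distinct $i,l\in I$, we have the following rule:
\begin{equation}\label{rule}
\text{if $(\{i\},a)$ is not active, then $(\{l\},a)$ is active if and only if $(\{i,l\},a)$ is.}
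\end{equation}
Indeed, take distinct $j,j'\in C\setminus(K\cup\{i,l\})$. The hypothesis says that $c_i(a_j)\omega$ is supported by $K\cup(\{i\}\cap C)$, so it equals $c_i(a_{j'})\omega$. Therefore
$$c_{\{i,l\}}(a_j)\omega=c_l(a_j)c_i(a_{j'})\omega=c_i(a_{j'})c_l(a_j)\omega,$$
and $c_i(a_{j'})$ does not involve $j$.

Let $(S,a)$ be active. Choose $B=\{j_1,\dots,j_{q+1}\}\subset C\setminus(K\cup S)$ and put $w=a_{j_1}\cdots a_{j_{q+1}}$. Then
\begin{equation}\label{all letters}
B\subset\supp\big(c_S(w)\omega\big).
\end{equation}
To see this, fix $r$ and apply Step 1 to the set $\{j_r\}$, with $g=c_S(a_{j_r})$ and $u=a_{j_{r+1}}\cdots a_{j_{q+1}}$. It shows that $j_r$ lies in the support of $c_S(a_{j_r})c_S(u)\omega$. The remaining factors of $c_S(w)$ do not involve $j_r$.

We call $\chi(c_S(w)\omega)$ the \emph{value} of $(S,a)$. By symmetry, it does not depend on the choice of $j_1,\dots,j_{q+1}$.

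\smallskip
\emph{Step 3: all active pairs have the same value.}
By Eq.~(\ref{rule}), if $(S,a)$ is active and $|S|=2$, then $(\{i\},a)$ is active for some $i\in S$. So it suffices to compare active pairs $(S,a)$ and $(S',a')$ with $|S\cup S'|\leq2$ and either $S'\subset S$ or $S'\cap S=\emptyset$.

Choose their words $w,w'$ on disjoint sets $B,B'\subset C\setminus(K\cup S\cup S')$, and consider
$$\eta=c_{S'}(w')\,c_S(w)\,\omega.$$
The evident path from $c_S(w)\omega$ to $\eta$ involves no index of $B$. There is also a path from $c_{S'}(w')\omega$ to $\eta$ in which no index of $B'$ is a source. If $S'\subset S$, take the exchange path for the set $B'$, with $g=c_{S'}(w')$ and $u=w$. If $S'\cap S=\emptyset$, use the fact that $c_S(w)$ and $c_{S'}(w')$ commute. Both paths are deep by Eq.~(\ref{all letters}), so the two values agree.

Define $v(\omega)$ to be this common value. Property (1) is clear. For (2), take an active pair with $|S|=1$. The path from $\omega$ to $c_S(w)\omega$ then involves at most one index of $K$, so it is deep.

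\smallskip
\emph{Step 4: property {\rm(3)}.}
Let $s$ have target $i$. There is an active pair $(S,a)$ such that
$$S\cap\ind(s)=\emptyset,\qquad\text{or}\qquad S=\ind(s),\qquad\text{or}\qquad S=\{i\}.$$
Indeed, an active pair $(\{l\},a)$ will do unless $l$ is the source of $s$. In that case Eq.~(\ref{rule}) shows that $(\{i\},a)$ or $(\{i,l\},a)$ is active.

Choose $B$ disjoint from $K_0\cup S$, and let $w$ be the corresponding word. If $S\cap\ind(s)=\emptyset$ or $S=\ind(s)$, then $s$ commutes with $c_S(w)$. So $s$ joins $c_S(w)\omega$ to $c_S(w)s\omega$ in one step. Otherwise $S=\{i\}$ and $s=c_i(u)$ for some $u$, and the exchange path with $g=c_i(w)$ joins the same two half-spaces.

In every case, $B$ stays in the support along the path. Hence $\chi(c_S(w)s\omega)=v(\omega)$, and $j_{q+1}$ lies in the support of $c_S(w)s\omega$. Only the last factor of $w$ involves $j_{q+1}$, so $(S,a)$ is active at $s\omega$. By Eq.~(\ref{rule}), $s\omega$ has an active pair whose set is a singleton. Thus $s\omega$ is mobile, and $v(s\omega)=v(\omega)$.
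\end{proof}

\begin{cor}\label{dichotomy}
Let $O$ be a $P$-orbit of half-spaces. Then either $L_O$ is bounded on $P$, or there is a set $K\subset C$ with $|K|\leq q+1$ that supports every member of $O$.
\end{cor}
\begin{proof}
Suppose first that some $\omega\in O$ with $|\omega|\leq q+1$ is not mobile. For $s\in E$ we have $\supp(s\omega)\subset\supp(\omega)$. Moreover $s\omega$ is not mobile, by Proposition \ref{value}(3) applied to $s^{-1}$. By induction on word length, $\supp(\omega)$ supports every member of $O$.

Otherwise, define a function $\tilde v$ on $O$ by
$$\tilde v(\omega)=\begin{cases}v(\omega)&|\omega|\leq q+1,\\ \chi(\omega)&|\omega|>q+1.\end{cases}$$
We check that $\tilde v(s\omega)=\tilde v(\omega)$ for all $s\in E$. If both half-spaces have size greater than $q+1$, this is Lemma \ref{key}. If one has size at most $q+1$, then the other has size at most $q+3$, and Proposition \ref{value}(2),(3) apply. Thus $\tilde v$ is constant on $O$.

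There are finitely many products $t$ of at most $2q+2$ elements of $E$. For each of them, $\chi(t\omega)=\chi(\omega)$ for all but finitely many $\omega$. By Proposition \ref{value}(1), $\chi$ therefore agrees with the constant $\tilde v$ outside a finite set $F\subset O$. It follows that $L_O(g)\leq2|F|$ for all $g\in P$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sect proof}

For a $P$-orbit $O$ of half-spaces, define its \emph{type} by
$$T(O)=\{j\in I\mid L_O\text{ is unbounded on }N_j\}.$$
Since $L_O$ is subadditive and $\ker p_{T(O)}$ is the product of the $N_j$ with $j\notin T(O)$,
\begin{equation}\label{bounded kernel}
L_O\text{ is bounded on }\ker p_{T(O)}.
\end{equation}
In particular, $T(O)=\emptyset$ exactly when $L_O$ is bounded on $P$. The orbits of the two half-spaces of a hyperplane have the same type, so we may speak of the type of a hyperplane. Also $T(\sigma O)=\sigma T(O)$ for $\sigma\in\Perm$.

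\begin{lem}\label{few indices}
$|T(O)\cap C|\leq k+4$ for every class $C$.
\end{lem}
\begin{proof}
By Corollary \ref{dichotomy}, we may assume that a set $K\subset C$ with $|K|\leq k+4$ supports every member of $O$. Put $F=C\setminus K$ and let $j\in F$. We show that $j\notin T(O)$.

Since $\Alt(F)$ fixes $O$ pointwise, an element of $P$ induces the same permutation of $O$ as each of its conjugates by $\Alt(F)$. We claim that $N_j$ acts on $O$ through an abelian group.

By Lemma \ref{kernel}, it suffices to consider $e,e'\in E$ involving $j$. Conjugating $e'$, we may instead assume that each involves an index of $F$, and that they share no index of $F$. If they do not commute in $P$, then after possibly interchanging them we have
$$e=c_i(b),\qquad b\in G_{j_1},\qquad e'\in P_{\{i,j_2\}},$$
with $i\notin F$ and distinct $j_1,j_2\in F$. Choose $z\in F\setminus\{j_1,j_2\}$. Then $e=c_{\{i,j_2\}}(b)c_{j_2}(b)^{-1}$ acts on $O$ as $c_{\{i,j_2\}}(b)c_z(b)^{-1}$ does. The latter element commutes with $e'$ by Lemma \ref{relations}. This proves the claim.

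The function $\|g\|=\lim_{r\to\infty}L_O(g^r)/r$ is homogeneous and invariant under conjugation in $P$. By the claim, it is subadditive on $N_j$ and factors through the abelianization of $N_j$. It vanishes on $\Aut(G_j)$, whose abelianization is finite.

On $c_j(G_i)$ it defines a seminorm on $H_1(G_i;\R)$. This seminorm is $\Aut(G_i)$-invariant by Lemma \ref{relations}(2), so it is zero by admissibility. In the same way $\|\cdot\|$ vanishes on $c_i(G_j)$. These subgroups generate $N_j$, so $\|\cdot\|$ vanishes on $N_j$. As $N_j$ is finitely generated, Lemma \ref{cubes}(2),(3) show that $L_O$ is bounded on $N_j$.
\end{proof}

\begin{lem}\label{crossing}
Two hyperplanes of distinct nonempty types cross.
\end{lem}
\begin{proof}
Let $\omega\in O$ and $\omega'\in O'$ be half-spaces bounded by the two hyperplanes. We may assume that there is $j\in T(O)\setminus T(O')$. By Lemma \ref{cubes}(2) and the normality of $N_j$, some $g\in N_j$ satisfies $g\omega\subsetneq\omega$. Since $T(O')\neq\emptyset$, some $h\in P$ satisfies $h\omega'\subsetneq\omega'$.

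Let the integer $R$ bound $L_{O'}$ on $N_j$. By normality, for every $y\in Px$ and $\nu\in N_j$, at most $R$ members of $O'$ separate $y$ from $\nu y$. By Lemma \ref{cubes}(3), there are $y,y'\in Px$ with $y\in h^R\omega'$ and $y'\notin h^{-R}\omega'$. Then
$$\nu y\in\omega'\quad\text{and}\quad\nu y'\notin\omega'\qquad\text{for all }\nu\in N_j.$$
Indeed, otherwise $R+1$ members of the chain $(h^r\omega')$ would separate $y$ from $\nu y$, or $y'$ from $\nu y'$. So every member of $N_j\omega'$ separates $y$ from $y'$, and this orbit is finite.

Replacing $g$ by a positive power, we may assume $g\omega'=\omega'$. Take one vertex in $\omega'$ and one outside it, and apply large positive and negative powers of $g$. By Lemma \ref{cubes}(3), we obtain vertices in all four intersections.
\end{proof}

\begin{prop}\label{types}
Every hyperplane has type of cardinality at most $k$.
\end{prop}
\begin{proof}
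Suppose that $|T(O)|\geq k+1$, and let $t_c$ be the number of elements of $T(O)$ in the $c$-th class. The set $T(O)$ has $\prod_c\binom{\ell_c}{t_c}$ translates under $\Perm$, and each is the type of a hyperplane. By Lemma \ref{crossing},
$$d\geq\prod_c\binom{\ell_c}{t_c}.$$
Choose integers $0\leq t'_c\leq t_c$ with sum $k+1$. Lemma \ref{few indices} gives $t_c\leq\ell/2$. Using $\binom\ell a\binom\ell b\geq\binom{\ell}{a+b}$, we obtain
$$d\geq\prod_c\binom{\ell}{t'_c}\geq\binom{\ell}{k+1},$$
a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Since $P$ is finitely generated, only finitely many of the functions $L_O$ are nonzero. The sum $\sum_OL_O(g)$ is twice the combinatorial distance from $x$ to $gx$. By Proposition \ref{types}, $N^{(k)}\leq\ker p_{T(O)}$ for every $O$. So Eq.~(\ref{bounded kernel}) shows that $N^{(k)}$ has a bounded orbit, which proves (1).

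Suppose that the action is essential. If $g\omega\subsetneq\omega$, then the same holds for a power of $g$ lying in $P$. Hence every hyperplane has nonempty type. Let $\W_J$ be the family of hyperplanes of type $J$.

By Lemma \ref{crossing}, members of different families cross. The two parallel hyperplanes into which subdivision splits a hyperplane therefore have the same type, and the partition descends to the original complex. It gives a decomposition $X=\prod_JX_J$ with $X_J=X(\W_J)$ and $1\leq|J|\leq k$. The group $P$ preserves each $\W_J$, and $\Perm$ permutes these families as stated. By Eq.~(\ref{bounded kernel}), $\ker p_J$ has a bounded orbit in $X_J$. This proves (2).
\end{proof}

\section{Fixed-point dimensions and some applications}\label{sect applications}

Let $\Lambda\leq\Gamma$ have finite index and act on a cube complex $Y$. Then $\Gamma$ acts by right translation on
$$\{f:\Gamma\to Y\mid f(\lambda g)=\lambda f(g)\text{ for all }\lambda\in\Lambda,\ g\in\Gamma\}\cong Y^{[\Gamma:\Lambda]}.$$
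If a subgroup $H\leq\Gamma$ fixes $f$, then $H\cap\Lambda$ fixes $f(1)$. In particular,
\begin{equation}\label{induction}
\cub(\Gamma)\leq[\Gamma:\Lambda]\,\cub(\Lambda).
\end{equation}

\begin{lem}\label{upper}
If $\ell\geq2$, then $\Aut(G)$ has a subgroup of index $\binom\ell2$ that acts on a tree without a fixed point. Moreover, $\cub(\Aut(G))\leq\ell_c\,\cub(\Aut(A_c))$ for each $c$.
\end{lem}
\begin{proof}
Let $J=\{i,j\}$ lie in a class of size $\ell$. The stabilizer of $J$ in $\Aut(G)$ has index $\binom\ell2$, and it maps onto $\Aut(G_J)$ by killing the other factors.

For $a\in G_j$, the automorphism $c_i(a)$ of $G_J$ is the product of an inner automorphism of $G_J$ and an inner automorphism of the factor $G_j$. So $\Aut(G_J)$ is generated by inner automorphisms, factor automorphisms and the swap of the two factors. All of these act on the Bass--Serre tree, whose vertices are the conjugates of $G_i$ and $G_j$ and whose edges are the pairs $\{gG_ig^{-1},gG_jg^{-1}\}$. The inner automorphisms have no common fixed point.

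For the last assertion, the stabilizer of one index of the $c$-th class has index $\ell_c$ and maps onto $\Aut(A_c)$. Apply Eq.~(\ref{induction}).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{formula}}]
Lemma \ref{upper} and Eq.~(\ref{induction}) give the upper bound.

For the lower bound, let $\Aut(G)$ act without a fixed point on a complex $X$ of dimension $d<\binom\ell2$. We use Section \ref{sect proof} with $k=1$. The group $P$ has an unbounded orbit, so some hyperplane has nonempty type. By Proposition \ref{types}, this type is a singleton $\{i\}$, say in the $c$-th class.

Let $Y$ be the restriction quotient defined by all hyperplanes of type $\{i\}$. Orbits of $P$ in $Y$ are unbounded, while orbits of $\ker p_{\{i\}}$ are bounded. Since $P=\ker p_{\{i\}}\rtimes\Aut(G_i)$, the group $\Aut(G_i)$ has no fixed point in $Y$. Hence $\dim Y\geq\cub(\Aut(A_c))$.

Choose $\dim Y$ pairwise crossing hyperplanes of type $\{i\}$, and translate them to each of the $\ell_c$ indices of the class. By Lemma \ref{crossing}, all the resulting hyperplanes cross pairwise. Thus $d\geq\ell_c\dim Y\geq\ell_c\,\cub(\Aut(A_c))$.
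\end{proof}

\begin{proof}[\textbf{Proofs of Theorem \ref{finite} and Corollary \ref{FA}}]
A finite group $A$ is admissible, and $\cub(\Aut(A))=\infty$. So Theorem \ref{finite} follows from Theorem \ref{formula}. If a subgroup $\Lambda$ acts on a tree without a fixed point, then Eq.~(\ref{induction}) gives $[\Aut(G):\Lambda]\geq\binom\ell2$. Lemma \ref{upper} shows that equality occurs.
\end{proof}

Applying Theorem \ref{main}(1) to induced actions gives a statement about subgroups of much larger index.

\begin{cor}
Suppose that the factors are admissible, $k\geq1$ and $\ell\geq10k+50$. Let $\Lambda\leq\Aut(G)$ have index less than $\binom{\ell}{k+1}$. Then $\Lambda\cap N^{(k)}$ has a fixed point in every action of $\Lambda$ on a tree. In particular, every homomorphism $\Lambda\to\Z$ vanishes on $\Lambda\cap N^{(k)}$.
\end{cor}

Finally, we consider the two families of infinite factors treated in \cite{CZZ}. If a seminorm is invariant under a transvection that fixes $z$ and sends $y$ to $y+z$, then it is bounded on the vectors $y+rz$, and so it vanishes on $z$. For $A=\Z^r$ with $r\geq2$, and for a closed orientable surface group $A$ of positive genus, the vectors $z$ arising from transvections induced by $\Aut(A)$ span $H_1(A;\R)$. In both cases $\Aut(A)$ is finitely generated with finite abelianization; for surface groups see \cite[Section 7]{CZZ}. So these groups are admissible, and Theorems \ref{main} and \ref{formula} apply to their free products.

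The group $\mathrm{GL}(2,\Z)$ acts on a tree without a fixed point, whereas $\mathrm{GL}(r,\Z)$ has property (T) for $r\geq3$. The formula therefore becomes explicit for abelian factors.

\begin{cor}
Let $G$ be a free product of free abelian groups of finite rank at least two, with $\ell\geq60$. If $\Z^2$ does not occur as a factor, then $\cub(\Aut(G))=\binom\ell2$. If $\Z^2$ occurs $\ell'$ times, then $\cub(\Aut(G))=\min\{\binom\ell2,\ell'\}$.
\end{cor}

\end{document}
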